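\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
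\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Cohomologically trivial automorphisms of irregular surfaces]{Cohomologically trivial automorphisms of irregular surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the groups which occur as the group $\Aut_\ZZ(S)$ of cohomologically trivial automorphisms of an irregular surface of general type. For $q(S)\geq 2$ this group is always trivial. For $q(S)=1$ it has order at most $3$, and both $\ZZ/2$ and $\ZZ/3$ occur.

The main tool, valid for all compact complex surfaces, describes the action of a numerically trivial automorphism of prime order on $H^2(S,\ZZ)$ through the first homology of the surface, of the fixed locus and of the quotient. We also show that $\Aut_\ZZ(S)$ is trivial for every surface isogenous to a product of unmixed type with $q=p_g=0$.
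\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $S$ be a smooth complex projective surface. For a ring $R$, write $\Aut_R(S)$ for the kernel of the action of $\Aut(S)$ on $H^*(S,R)$. The elements of $\Aut_\QQ(S)$ are called \textit{numerically trivial}, and those of the subgroup $\Aut_\ZZ(S)$ \textit{cohomologically trivial}.

The automorphisms of a curve of genus at least $2$ act faithfully on its cohomology, and this is why level structures yield fine moduli spaces of curves. The wish to do the same for surfaces (see \cite{Pop77}, \cite{Pet79}) led to the study of the two groups above. They differ in general, as Mukai and Namikawa \cite{MN84} found for Enriques surfaces. For surfaces of general type their orders are bounded by an absolute constant \cite{Cai04}, and $\Aut_\ZZ(S)$ can be nontrivial \cite{Cai07}.

For irregular surfaces the larger group is well understood.

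\begin{theorem}[Cai--Liu--Zhang \cite{CLZ13}, Liu \cite{Liu18}, Cai--Liu \cite{CL18}]\label{known}
Let $S$ be a minimal surface of general type.
\begin{enumerate}
\item If $q(S)\geq 2$ and $\Aut_\QQ(S)$ is nontrivial, then $q(S)=2$, $\Aut_\QQ(S)\cong\ZZ/2$, and $S$ is isogenous to a product of unmixed type.
\item If $q(S)=1$, then $|\Aut_\QQ(S)|\leq 4$, and in case of equality $S$ is isogenous to a product of unmixed type.
\end{enumerate}
\end{theorem}

Both extremal cases occur in infinitely many families. Catanese and Frapporti \cite{CF26} ask for the maximum of $|\Aut_\ZZ(S)|$, and for irregular surfaces they single out two problems. The first had already been raised in \cite{CLZ13}.

\begin{question}\label{questions}
(A) Is there a surface of general type with $q=2$ and $\Aut_\ZZ(S)\neq 1$?

(B) Is there a surface of general type with $q=1$ and $|\Aut_\ZZ(S)|=4$?
\end{question}

Both answers are negative. The following statement, which collects Theorems \ref{q2}, \ref{four} and \ref{examples}, is the main result of this paper.

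\begin{theorem}\label{main}
Let $S$ be a smooth projective surface of general type.

If $q(S)\geq 2$, then $\Aut(S)$ acts faithfully on $H^*(S,\ZZ)$.

If $q(S)=1$, then $|\Aut_\ZZ(S)|\leq 3$. Each of the groups $\ZZ/2$ and $\ZZ/3$ is the group $\Aut_\ZZ(S)$ of a minimal surface with $p_g=q=1$ and $K^2=8$.
\end{theorem}

Thus the classical theorem on curves with $q\geq 2$ holds without exceptions for surfaces of general type with $q\geq 2$, provided one uses integral coefficients. Coefficients in $\ZZ/4$ already suffice (Corollary \ref{level}).

The obstacle to answering (A) is explained in \cite{CF26}. By work of Catanese and Gromadzki reported there, the numerically trivial involution acts trivially on $H_1(S,\ZZ)$ for infinitely many families. It is then the identity both on $\Tors H^2(S,\ZZ)$ and on $H^2(S,\ZZ)/\Tors$, and one has to decide whether it adds a torsion class to some class which need not be algebraic.

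We overcome this by a general result, Theorem \ref{criterion}. Let $\s$ be a numerically trivial automorphism of prime order $p$ which has fixed points and is trivial on $H_1(S,\ZZ)$, and suppose that $H_1(S/\s,\ZZ)$ has no $p$-torsion. Then \textit{the image of $\s^*-1$ on $H^2(S,\ZZ)$ consists exactly of the Bocksteins of those classes in $H^1(S,\ZZ/p)$ which vanish on the fixed locus}. No knowledge of the transcendental cycles is required.

Our second tool is the use of central extensions of the group $G$ of a surface $(C_1\times C_2)/G$. It also gives, without a computer, the following result (Theorem \ref{fake}): \textit{$\Aut_\ZZ(S)$ is trivial for all surfaces isogenous to a product of unmixed type with $q=p_g=0$.} For eleven of the twelve families this is due to \cite{CF26}. For the family with $G=D_4\times\ZZ/2$ it corrects the statement $\Aut_\ZZ(S)\cong\ZZ/2$ made there; see Remark \ref{correction}.

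We do not determine the maximum of $|\Aut_\ZZ(S)|$ for regular surfaces.

Every automorphism of a surface of general type descends to the minimal model, whose cohomology injects equivariantly into that of the surface. From now on our surfaces of general type are therefore minimal. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and $A[p]$ denotes the subgroup of an abelian group $A$ killed by $p$. By Poincar\'e duality, $\Aut_\ZZ(S)$ acts trivially on $H_1(S,\ZZ)\cong H^3(S,\ZZ)$.

\section{Surfaces isogenous to a product and central extensions}

The basic reference for this section is \cite{Cat00}. A surface \textit{isogenous to a product of unmixed type} is a quotient $S=(C_1\times C_2)/G$, where $C_1,C_2$ are curves of genus at least $2$, the finite group $G$ acts on both, and the diagonal action is free. We always take the minimal realization, in which $G$ acts faithfully on each curve. Every automorphism of $S$ then lifts to $C_1\times C_2$, and $q(S)=g(C_1/G)+g(C_2/G)$.

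\subsection{The fundamental group}

Let $T_i$ be the group of all lifts of elements of $G$ to the universal cover $\HH$ of $C_i$. It is a Fuchsian group of the form
$$T(h;m_1,\dots,m_r)=\Big\langle a_1,b_1,\dots,a_h,b_h,c_1,\dots,c_r \ \Big|\ c_1^{m_1},\dots,c_r^{m_r},\ \prod_j[a_j,b_j]\cdot c_1\cdots c_r\Big\rangle ,$$
and it comes with an epimorphism $\varphi_i:T_i\ra G$ with kernel $\pi_1(C_i)$. The images of the generators form the \textit{generating vector} of $C_i$, and the images of the $c_j$ are the \textit{local monodromies}. The elements of $G$ with fixed points on $C_i$ are the conjugates of the powers of the local monodromies. We have
$$\pi_1(S)=\Pi:=\{(t_1,t_2)\in T_1\times T_2\mid \varphi_1(t_1)=\varphi_2(t_2)\}.$$

By the Chevalley--Weil formula (see \cite{Br87}), a nontrivial irreducible representation $V$ of $G$ occurs in $H^1(C_i,\CC)$ with multiplicity
\begin{equation}\label{CW}
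(2h-2)\dim V+\sum_{j=1}^r\big(\dim V-\dim V^{\varphi_i(c_j)}\big).
\end{equation}
The space $H^2(S,\CC)$ is the direct sum of $(H^1(C_1,\CC)\otimes H^1(C_2,\CC))^G$ and of the span of the two fibre classes.

Let $Z<\Aut(C_1)$ be an abelian group commuting with $G$. For $z\in Z$, the automorphism $(z,1)$ of $C_1\times C_2$ induces an automorphism $\s_z$ of $S$. Put $\hat G:=ZG<\Aut(C_1)$, so that $Z$ is central in $\hat G$. Let $\hat T_1\supset T_1$ be the Fuchsian group of the action of $\hat G$ on $C_1$, and denote the epimorphism $\hat T_1\ra\hat G$ again by $\varphi_1$. Up to inner automorphisms, $\s_z$ acts on $\Pi$ as conjugation by $(t,1)$, where $t\in\hat T_1$ and $\varphi_1(t)=z$.

\subsection{Characters of the fundamental group}

Given a central extension
$$1\ra\CC^*\ra E\ra\hat G\ra 1$$
and elements $z\in Z$, $g\in G$, let $\langle z,g\rangle_E\in\CC^*$ be the commutator of a lift of $z$ with a lift of $g$. For fixed $z$ this is a character of $G$.

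\begin{lemma}\label{characters}
(i) Suppose that $\varphi_1,\varphi_2$ lift to homomorphisms $\psi_1:\hat T_1\ra E$ and $\psi_2:T_2\ra E$. Then
$$\lambda(t_1,t_2):=\psi_1(t_1)\psi_2(t_2)^{-1}$$
is a character of $\Pi$. If $\langle z,g\rangle_E\neq1$ for some $g\in G$, then $\s_z$ acts nontrivially on $H_1(S,\ZZ)$.

(ii) If $\hat G=G$, every character of $\Pi$ arises in this way from some triple $(E,\psi_1,\psi_2)$.
\end{lemma}

\begin{proof}
(i) The values of $\lambda$ lie in the central subgroup $\CC^*$, hence $\lambda$ is multiplicative. If $\varphi_1(t)=z$, then $\lambda(tt_1t^{-1},t_2)=\langle z,\varphi_1(t_1)\rangle_E\,\lambda(t_1,t_2)$. As $\Pi$ maps onto $G$, the hypothesis implies that $\s_z$ moves $\lambda$.

(ii) Let $\lambda$ be a character of $\Pi$. Since $\Pi$ maps onto $T_1$, the character $k\mapsto\lambda(k,1)$ of $\ker\varphi_1$ is invariant under conjugation by $T_1$. Therefore
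$$E:=(T_1\times\CC^*)/\{(k,\lambda(k,1)^{-1})\mid k\in\ker\varphi_1\}$$
is a central extension of $G$ by $\CC^*$. Let $\psi_1:T_1\ra E$ be the natural map. The homomorphism $\Pi\ra E$, $(t_1,t_2)\mapsto\lambda(t_1,t_2)^{-1}\psi_1(t_1)$, is trivial on $\ker\varphi_1\times 1$, so it factors through $T_2$. This gives $\psi_2$.
\end{proof}

\subsection{Lifting in the abelian case}

Let $\Gamma$ be a finite abelian group, $\Gamma^2$ its subgroup of squares, and $\omega$ an alternating bilinear form on the $\ZZ/2$-vector space $\Gamma/\Gamma^2$. Write $\omega(g,h)=B(g,h)+B(h,g)$ with $B$ bilinear. The cocycle $(-1)^B$ defines a central extension $E_\omega$ of $\Gamma$ by $\CC^*$, in which lifts of $g$ and $h$ have commutator $(-1)^{\omega(g,h)}$.

\begin{lemma}\label{lifting}
A homomorphism $\varphi:T\ra\Gamma$ lifts to $E_\omega$ in each of the following cases.
\begin{itemize}
\item[(a)] $T=T(1;2,\dots,2)$, the number $r$ is even and positive, and all the $\varphi(c_j)$ are equal.
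\item[(b)] $T=T(0;m_1,\dots,m_r)$, the $m_j$ are powers of $2$, and some $m_j$ is at least $4$.
\item[(c)] $T=T(0;2,\dots,2)$ and $\sum_{j<l}\omega(\varphi(c_j),\varphi(c_l))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\CC^*$ is divisible, $\varphi(c_j)$ has a lift $x_j$ with $x_j^{m_j}=1$.

In case (a), send $a_1,b_1$ to arbitrary lifts of their images, and let $\epsilon=\pm1$ be the commutator of these lifts. Send $c_1,\dots,c_{r-1}$ to $x_1$, and $c_r$ to $\epsilon x_1$.

In cases (b) and (c), the product $\epsilon:=x_1\cdots x_r$ is a scalar. For $m:=\max m_j$ we have
$$\epsilon^m=\Big(\prod_{j<l}[x_j,x_l]\Big)^{m(m-1)/2}=1 .$$
So it suffices to replace $x_j$ by $\epsilon^{-1}x_j$ for one index $j$ with $m_j=m$.
\end{proof}

\section{The action on the second integral cohomology group}

In this section $X$ is any connected compact complex surface. We identify $H^1(X,\ZZ/p)$ with $H^1(X,\QQ/\ZZ)[p]$, and write $\beta:H^1(X,\QQ/\ZZ)\ra H^2(X,\ZZ)$ for the Bockstein homomorphism. It maps $H^1(X,\ZZ/p)$ onto $H^2(X,\ZZ)[p]$.

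\begin{theorem}\label{criterion}
Let $\s$ be a numerically trivial automorphism of $X$ of prime order $p$. Assume that $\s$ acts trivially on $H_1(X,\ZZ)$ and that its fixed locus $\Phi$ is not empty. Put $Y:=X/\langle\s\rangle$ and
$$\sT:=\ker\big(H^1(X,\ZZ/p)\ra H^1(\Phi,\ZZ/p)\big).$$
Then $(\s^*-1)H^2(X,\ZZ)$ is a subgroup of $\beta(\sT)$, and the quotient group is isomorphic to a subquotient of $H_1(Y,\ZZ)[p]$.

In particular, if $H_1(Y,\ZZ)$ has no $p$-torsion, then
$$(\s^*-1)H^2(X,\ZZ)=\beta(\sT).$$
\end{theorem}

\begin{proof}
We use the integral form of the exact sequences of Smith theory (compare \cite[Chapter III]{Bre72}). Let $\pi:X\ra Y$ be the quotient map. Identify $\Phi$ with $\pi(\Phi)$, and let $j:Y\setminus\Phi\ra Y$ be the inclusion.

Put $\sF:=\pi_*\ZZ$, so that $H^*(Y,\sF)=H^*(X,\ZZ)$, and let $\sD\subset\sF$ be the image of $\s^*-1$. The stalk of $\sD$ is zero at the points of $\Phi$, and is the augmentation ideal of $\ZZ[\langle\s\rangle]$ at all other points. We have an exact sequence
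\begin{equation}\label{smith}
0\ra\ZZ_Y\ra\sF\stackrel{d}{\longrightarrow}\sD\ra0 .
\end{equation}
If $i:\sD\ra\sF$ is the inclusion, then $\s^*-1$ is the composition
$$H^2(X,\ZZ)\stackrel{d_*}{\longrightarrow}H^2(Y,\sD)\stackrel{i_*}{\longrightarrow}H^2(X,\ZZ).$$
We shall also use the trace $\tr:\sF\ra\ZZ_Y$. It is multiplication by $p$ on the stalks at $\Phi$, and it satisfies $\tr\circ\pi^*=p$ and $\pi^*\circ\tr=\sum_{k=0}^{p-1}(\s^*)^k$.

\medskip

{\bf Step 1: the image of $i_*$ is $\beta(\sT)$.}
Since $\s$ is numerically trivial, $\pi^*:H^*(Y,\QQ)\ra H^*(X,\QQ)$ is an isomorphism. By \eqref{smith}, $\sD\otimes\QQ$ has no cohomology. Hence the Bockstein $H^1(Y,\sD\otimes\QQ/\ZZ)\ra H^2(Y,\sD)$ is an isomorphism, and it is enough to prove that the image $I$ of $H^1(Y,\sD\otimes\QQ/\ZZ)$ in $H^1(X,\QQ/\ZZ)$ equals $\sT$.

Consider the commutative diagram with exact rows, in which all coefficients are $\QQ/\ZZ$:
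$$
\begin{CD}
H^0(\Phi)@>>>H^1(X,\Phi)@>>>H^1(X)@>>>H^1(\Phi)\\
@VV{p}V@VV{\tr}V@VV{\tr}V@VV{p}V\\
H^0(\Phi)@>>>H^1(Y,\Phi)@>>>H^1(Y)@>>>H^1(\Phi).
\end{CD}
$$
The exact sequence of sheaves
$$0\ra\sD\otimes\QQ/\ZZ\ra j_!j^*(\sF\otimes\QQ/\ZZ)\stackrel{\tr}{\longrightarrow}j_!(\QQ/\ZZ)\ra0$$
shows that $I$ is the image in $H^1(X)$ of the group of classes of trace zero in $H^1(X,\Phi)$.

Since $\s$ has a fixed point, $\pi_1(X)\ra\pi_1(Y)$ is surjective, so $\pi^*$ is injective on $H^1(Y)$. Since $\s$ acts trivially on $H_1(X,\ZZ)$, we have $\pi^*\tr(\tau)=p\tau$ for all $\tau\in H^1(X)$. Thus
$$\tr(\tau)=0\iff p\tau=0\qquad\text{for }\tau\in H^1(X).$$
This gives $I\subset\sT$.

Conversely, let $\tau\in\sT$, and lift it to $\tau'\in H^1(X,\Phi)$. As $\tr(\tau)=0$, the class $\tr(\tau')$ comes from $H^0(\Phi)$. Multiplication by $p$ is surjective on $H^0(\Phi)$, so we can change $\tau'$ by a class coming from $H^0(\Phi)$ to achieve $\tr(\tau')=0$. Hence $\tau\in I$.

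\medskip

{\bf Step 2: the image of $d_*$, modulo the kernel of $i_*$.}
By \eqref{smith}, the image of $d_*$ is the kernel of the coboundary
$$\partial:H^2(Y,\sD)\ra H^3(Y,\ZZ).$$
The image of $\partial$ is killed by $\pi^*$, hence by $p$.

Let $\Sigma\subset\Phi$ be the set of isolated fixed points. Then $Y\setminus\Sigma$ is a complex manifold, and Poincar\'e duality gives $H^3(Y\setminus\Sigma,\ZZ)\cong H_1(Y,\Sigma;\ZZ)$. The latter group is the direct sum of $H_1(Y,\ZZ)$ and a free abelian group. So $\partial$, followed by restriction to $Y\setminus\Sigma$, yields a homomorphism
$$\partial':H^2(Y,\sD)\ra H_1(Y,\ZZ)[p].$$

We claim that $i_*(\ker\partial')=i_*(\ker\partial)$. Let $\partial'(m)=0$. Then $\partial(m)$ comes from the cohomology with supports $H^3_\Sigma(Y,\ZZ)$. Since $X$ is a manifold of real dimension $4$,
$$H^k_\Sigma(Y,\sF)=H^k_\Sigma(X,\ZZ)=0\qquad\text{for }k=2,3 .$$
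By the vanishing for $k=3$, the coboundary $H^2_\Sigma(Y,\sD)\ra H^3_\Sigma(Y,\ZZ)$ is surjective. So there is $m_0\in H^2(Y,\sD)$, coming from $H^2_\Sigma(Y,\sD)$, with $\partial(m-m_0)=0$. By the vanishing for $k=2$, we have $i_*(m_0)=0$. This proves the claim.

\medskip

We have shown that $\beta(\sT)=i_*H^2(Y,\sD)$ and that $(\s^*-1)H^2(X,\ZZ)=i_*(\ker\partial')$. The quotient of the first group by the second is therefore a quotient of the image of $\partial'$.
\end{proof}

\section{Surfaces with $q\geq2$}

Let $S$ be a minimal surface of general type with $q(S)\geq2$ and $\Aut_\QQ(S)\neq1$. By Theorem \ref{known} and \cite[Theorem 1.3 and Example 4.6]{CLZ13}, we have $S=(C_1\times C_2)/G$ with the following properties.

\begin{itemize}
\item The group $G$ is abelian, and both curves $C_i/G$ are elliptic.
\item The covering $C_i\ra C_i/G$ has a positive even number of branch points. All its local monodromies are equal to one involution $\ga_i$, and $\ga_1\neq\ga_2$.
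\item The group $\Aut_\QQ(S)$ is generated by the involution $\s$ induced by $(\ga_1,\ga_2)$.
\end{itemize}

The elliptic elements of $T_i$ are the conjugates of the $c_j$. They are involutions, and $\varphi_i$ maps all of them to $\ga_i$. Let $N_i<T_i$ be the subgroup which they generate, so that $T_i/N_i=\pi_1(C_i/G)\cong\ZZ^2$. We call an element of $N_i$ \textit{even} or \textit{odd} according as its image in $G$ is $1$ or $\ga_i$. The even elements form the subgroup generated by the products of two elliptic elements.

The next lemma is contained in \cite{Liu18}, where the fundamental group is computed by means of a theorem of Nori. We give a direct proof.

\begin{lemma}\label{quotient}
The fixed locus of $\s$ is finite and nonempty, and the fundamental group of $Y=S/\langle\s\rangle$ is free abelian.
\end{lemma}

\begin{proof}
We have $Y=(\HH\times\HH)/\tilde\Pi$, where $\tilde\Pi<T_1\times T_2$ is the inverse image of the subgroup of $G\times G$ generated by the diagonal and by $(\ga_1,\ga_2)$. This subgroup contains neither $(\ga_1,1)$ nor $(1,\ga_2)$. Hence the nontrivial elements of $\tilde\Pi$ with fixed points are exactly the pairs $(u,v)$ of elliptic elements. Each of them has a single fixed point, and the first assertion follows.

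By Armstrong's theorem \cite{Arm68}, $\pi_1(Y)=\tilde\Pi/\Theta$, where $\Theta$ is generated by these pairs. Since $(u,v)(u',v)=(uu',1)$, and similarly in the second factor, $\Theta$ consists of all pairs in $N_1\times N_2$ whose entries have the same parity. This is $\tilde\Pi\cap(N_1\times N_2)$. So $\pi_1(Y)$ embeds in $T_1/N_1\times T_2/N_2\cong\ZZ^4$.
\end{proof}

\begin{lemma}\label{torsion}
The group $\Tors H_1(S,\ZZ)$ is nonzero and is killed by $2$.
\end{lemma}

\begin{proof}
The kernel $K$ of $\Pi\ra T_1/N_1\times T_2/N_2$ consists of the pairs of even elements. It is generated by the elements $(uu',1)$ and $(1,vv')$ with $u,u',v,v'$ elliptic. Conjugation by any element of $\Pi$ with first coordinate $u$ inverts $(uu',1)$, and likewise for $(1,vv')$. So the image of $K$ in $H_1(S,\ZZ)$ is killed by $2$. As $\Pi/K$ is free abelian, this image is the whole torsion subgroup.

It remains to find a character of $\Pi$ which is nontrivial on $K$. Since $G$ contains two distinct involutions, $G/G^2$ has dimension at least $2$ and carries an alternating form $\omega\neq0$. By Lemma \ref{lifting}(a), the maps $\varphi_i$ have lifts $\psi_i$ to the nonabelian group $E_\omega$. Let $\lambda$ be the character of Lemma \ref{characters}(i), taken with $Z=1$.

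Suppose that $\psi_1$ takes the same value on all elliptic elements. This value is then central in $\psi_1(T_1)$. Since the number of branch points is even, the long relation of $T_1$ gives $[\psi_1(a_1),\psi_1(b_1)]=1$. Hence $E_\omega=\CC^*\cdot\psi_1(T_1)$ is abelian, a contradiction.

So there are elliptic elements $u,u'\in T_1$ with $\psi_1(u)\neq\psi_1(u')$. Both values are involutions lying over $\ga_1$, hence they differ by a sign. Therefore $\lambda(uu',1)=-1$.
\end{proof}

\begin{theorem}\label{q2}
Let $S$ be a minimal surface of general type with $q(S)\geq2$. Then $\Aut_\ZZ(S)$ is trivial.

More precisely, if $1\neq\s\in\Aut_\QQ(S)$ acts trivially on $H_1(S,\ZZ)$, then
$$(\s^*-1)H^2(S,\ZZ)=\Tors H^2(S,\ZZ)\neq0 .$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{criterion} with $p=2$. By Lemma \ref{quotient}, $\sT=H^1(S,\ZZ/2)$ and $H_1(Y,\ZZ)$ is torsion free. So the image of $\s^*-1$ is $H^2(S,\ZZ)[2]$. Since $\Tors H^2(S,\ZZ)\cong\Tors H_1(S,\ZZ)$, we conclude by Lemma \ref{torsion}.
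\end{proof}

\begin{corollary}\label{level}
If $S$ is a minimal surface of general type with $q(S)\geq2$, then $\Aut(S)$ acts faithfully on $H^*(S,\ZZ/n)$ for every even $n\geq4$.
\end{corollary}

\begin{proof}
Suppose that $\s\neq1$ acts trivially on $H^*(S,\ZZ/n)$. It is then trivial on the subgroup $H^*(S,\ZZ)\otimes\ZZ/n$. Having finite order, it is numerically trivial by Minkowski's lemma. So for each integral class $x$ we can write $\s^*x-x=ny$, and $y$ is a torsion class. By Lemma \ref{torsion} and duality, all torsion in $H^*(S,\ZZ)$ is killed by $2$. Hence $\s^*x=x$, contradicting Theorem \ref{q2}.
\end{proof}

\section{Surfaces with $q=1$}

\subsection{Groups of order four}

In view of Theorem \ref{known}, the bound $|\Aut_\ZZ(S)|\leq3$ follows from the next statement.

\begin{theorem}\label{four}
Let $S$ be a minimal surface of general type with $q(S)=1$ and $|\Aut_\QQ(S)|=4$. Then $\Aut_\QQ(S)$ acts nontrivially on $H_1(S,\ZZ)$.
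\end{theorem}

\begin{proof}
By Theorem \ref{known}, $S=(C_1\times C_2)/G$ is of unmixed type, say with $C_1/G\cong\PP^1$ and $C_2/G$ elliptic. A numerically trivial automorphism acts on $C_2/G$ by a translation. It has a fixed point on $S$, because its Lefschetz number is $e(S)>0$, so this translation is trivial. The automorphism therefore has a unique lift of the form $(z,1)$ to $C_1\times C_2$, and $z$ commutes with $G$. Thus
$$\Aut_\QQ(S)=\{\s_z\mid z\in Z\}$$
for a group $Z<\Aut(C_1)$ of order $4$ commuting with $G$. We do not assume that $Z<G$. As before, $\hat G=ZG$.

We first determine the possible groups $\hat G$, and then apply Lemma \ref{characters}(i) to each.

\medskip

{\bf The local monodromies of $C_2$.}
Let $N\neq1$ be the normal subgroup of $G$ which they generate. By \eqref{CW}, every irreducible representation of $G$ which is nontrivial on $N$ occurs in $H^1(C_2,\CC)$, and so does its dual. The group $Z$ acts trivially on
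$$\Hom_G\big(H^1(C_2,\CC)^\vee,H^1(C_1,\CC)\big)\subset H^2(S,\CC).$$
Hence $Z$ fixes pointwise each irreducible $G$-submodule of $H^1(C_1,\CC)$ on which $N$ acts nontrivially. It follows that
$$(1-z)(1-\nu)=0\quad\text{on }H^1(C_1,\CC),\qquad\text{for all }z\in Z,\ \nu\in N .$$
An element of $Z\cap N$ is then unipotent of finite order on $H^1(C_1,\CC)$, so $Z\cap N=1$.

Let $g$ be the genus of $C_1$, and let $f(x)$ be the number of fixed points of an automorphism $x\neq1$ of $C_1$. Taking traces and using the Lefschetz formula, we get
\begin{equation}\label{fix}
f(z\nu)=f(z)+f(\nu)+2g-2\qquad\text{for }z\in Z\setminus\{1\},\ \nu\in N\setminus\{1\}.
\end{equation}

Put $s:=\sum_{z\in Z\setminus\{1\}}f(z)$. Let $N_0<N$ be a subgroup of order $n\geq2$, and let $b$ be the genus of $C_1/(Z\times N_0)$. The Hurwitz formula says that $2g-2=4n(2b-2)+\sum_{x\neq1}f(x)$, where $x$ runs through $Z\times N_0$. By \eqref{fix} it becomes
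\begin{equation}\label{hurwitz}
8n(1-b)=ns+4\sum_{\nu\in N_0\setminus\{1\}}f(\nu)+(3n-4)(2g-2).
\end{equation}
The right hand side is positive, so $b=0$.

Now fix an element $\nu\in N$ of prime order having fixed points on $C_2$. Since $G$ acts freely on $C_1\times C_2$, the group $\langle\nu\rangle$ acts freely on $C_1$. For an involution $z\in Z$, the element $z\nu$ has a fixed point on $C_1$ by \eqref{fix}. So does its square $\nu^2$, whence $\nu^2=1$. In particular $g$ is odd. For $N_0=\langle\nu\rangle$, equation \eqref{hurwitz} reads $s+2g-2=8$, so that
$$(g,s)=(3,4)\quad\text{or}\quad(g,s)=(5,0).$$
For $N_0=N$ it gives $n(2g-2)=n(8-s)\geq(3n-4)(2g-2)$, that is, $n\leq2$. Thus $N=\langle\nu\rangle\cong\ZZ/2$, and all local monodromies of $C_2$ equal $\nu$.

\medskip

{\bf The local monodromies of $C_1$.}
The group $M:=Z\times N$ has order $8$ and is central in $\hat G$. Hence $Q:=\hat G/M$ acts faithfully on $C_1/M\cong\PP^1$, and sends each branch point of $C_1\ra C_1/M$ to a branch point with the same local monodromy. There are three cases.

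\begin{itemize}
\item[(I)] $Z=\langle z\rangle\cong\ZZ/4$. Then $s\geq f(z^2)\geq f(z\nu)\geq 2g-2$. So $g=3$, $f(z)=0$, $f(z^2)=f(z\nu)=4$ and $f(z^2\nu)=8$. The local monodromies, whose product is $1$, are
$$z\nu,\quad z^{-1}\nu,\quad z^2\nu,\quad z^2\nu .$$
The group $Q$ fixes the first two branch points and permutes the other two, so $|Q|\leq2$.

\item[(II)] $Z=\{1,z_1,z_2,z_3\}\cong(\ZZ/2)^2$ and $g=3$. Each $f(z_j)$ is a multiple of $4$, so we may assume that $f(z_1)=4$ and $f(z_2)=f(z_3)=0$. By \eqref{fix} the local monodromies are
$$z_1,\quad z_1\nu,\quad z_1\nu,\quad z_2\nu,\quad z_3\nu .$$
The group $Q$ fixes three branch points, so it is trivial.

\item[(III)] $Z=\{1,z_1,z_2,z_3\}\cong(\ZZ/2)^2$ and $g=5$. Here $f(z_j)=0$ and $f(z_j\nu)=8$. There are three pairs of branch points, with local monodromies $z_1\nu$, $z_2\nu$, $z_3\nu$ respectively. The group $Q$ preserves each pair, and a nontrivial element fixes at most one pair pointwise. So either $|Q|\leq2$, or $Q\cong(\ZZ/2)^2$ and the three pairs are the fixed sets of its three involutions.
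\end{itemize}

\medskip

{\bf The case $|Q|\leq2$.}
Here $\hat G$ is an abelian $2$-group. In particular $C_2\ra C_2/G$ has an even number of branch points, and by Lemma \ref{lifting}(a) the map $\varphi_2$ lifts to $E_\omega$ for every alternating form $\omega$ on $V:=\hat G/\hat G^2$. By Lemma \ref{characters}(i), it suffices to find $\omega$ such that $\varphi_1:\hat T_1\ra\hat G$ lifts to $E_\omega$ and $\omega(Z,G)\neq0$.

Assume first that $\hat G$ has exponent $2$. By Lemma \ref{lifting}(c), $\varphi_1$ lifts for all $\omega$ in a subspace of codimension at most $1$. The linear forms $\omega\mapsto\omega(z_1,\nu)$ and $\omega\mapsto\omega(z_2,\nu)$ are linearly independent, so they cannot both vanish on this subspace.

Assume next that the exponent is at least $4$. Since the local monodromies generate $\hat G$, Lemma \ref{lifting}(b) shows that $\varphi_1$ lifts for every $\omega$. We only need an element of $Z$ and an element of $G$ with linearly independent images in $V$.

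In case (I) with $Q=1$, take $z$ and $\nu$.

In case (I) with $|Q|=2$, the group $Q$ fixes the branch point with monodromy $z\nu$. The stabilizer in $\hat G$ of a point above it is then cyclic of order $8$, generated by an element $w$ with $w^2=z\nu$. So $\hat G=\langle w\rangle\times\langle\nu\rangle$, and $z$ has the same image as $\nu$ in $V$. Take $z$ and any element of $G\setminus M$; this set is not empty because $ZG=\hat G$.

In case (III), $\hat G$ is generated by $M$ and by a lift $w$ of the involution in $Q$. We can choose $w$ with a fixed point on $C_1$. Then $w^2\in M$ is nontrivial and has a fixed point, say $w^2=z_1\nu$. As $\hat G^2=\langle z_1\nu\rangle$, we can take $z_2$ and $\nu$.

\medskip

{\bf The case $Q\cong(\ZZ/2)^2$.}
Now $|\hat G|=32$ and $\hat T_1=T(0;4,4,4)$. The generating vector is $(x,y,(xy)^{-1})$, where, for a suitable numbering,
$$x^2=z_1\nu,\qquad y^2=z_2\nu,\qquad(xy)^2=z_3\nu .$$
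The commutator $[x,y]$ lies in $M$, so $(xy)^2=x^2y^2[x,y]$, and $[x,y]=\nu$. Comparing orders, we find
$$\hat G=\langle x,y\mid x^4=y^4=[x,y]^2=1,\ [x,y]\text{ is central}\rangle .$$
The subgroup $M=\langle x^2,y^2,\nu\rangle$ is the Frattini subgroup of $\hat G$. Since it contains $Z$, we have $G=\hat G$.

Let $R_1,R_2\in\GL_2(\mathbb R)$ be reflections whose product is the rotation by $\pi/4$, and put $J:=(R_1R_2)^2$. Let $U_1,U_2\in\GL_4(\CC)$ satisfy $U_1^4=U_2^4=1$ and $[U_1,U_2]=\sqrt{-1}$. In $\GL_8(\CC)$ set
$$X:=R_1\otimes U_1,\qquad Y:=R_2\otimes U_2,\qquad W:=[X,Y]=\sqrt{-1}\,J\otimes1 .$$
Then $X^4=Y^4=W^2=1$, and $W$ anticommutes with $X$ and with $Y$. So $x\mapsto X$, $y\mapsto Y$ defines a homomorphism $G\ra\PGL_8(\CC)$. Let $E$ be the pull back of the extension $\GL_8(\CC)\ra\PGL_8(\CC)$.

Since $(XY)^4=(R_1R_2)^4\otimes(U_1U_2)^4=(-1)\otimes(-1)=1$, the map $\varphi_1$ lifts to $E$.

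The generating vector of $C_2$ is $(a,b;\nu,\dots,\nu)$. As $\nu$ lies in the Frattini subgroup, $a$ and $b$ generate $G$. Hence $[a,b]=\nu$, and the number of branch points is odd. Represent $a$ and $b$ by matrices $A=A'\otimes A''$ and $B=B'\otimes B''$ which are words in $X$ and $Y$. Modulo scalars, $A'$ and $B'$ generate the dihedral group $\langle R_1,R_2\rangle/\{\pm1\}$ of order $8$. So $[A',B']$ is a nonscalar element of the derived group $\langle J\rangle$ of $\langle R_1,R_2\rangle$, that is, $[A',B']=\pm J$. Modulo scalars, $A''$ and $B''$ generate $(\ZZ/4)^2$, so $[A'',B'']=\pm\sqrt{-1}$. Thus $[A,B]=\pm W$ is an involution representing $\nu$. Sending every $c_j$ to this involution, we obtain a lift of $\varphi_2$.

Finally, $z_1=x^2\nu$ is represented by $X^2W$, which anticommutes with $X$. So $\langle z_1,x\rangle_E=-1$, and Lemma \ref{characters}(i) applies.
\end{proof}

\subsection{Groups of order two and three}

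\begin{ex}\label{two-families}
Let $p\in\{2,3\}$ and $G:=\langle z\rangle\times H$, where $z$ has order $p$, and where $H$ and its elements $\tau,\nu$ are given by the table.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$p$ & $H$ & $\tau$ & $\nu$ & $g(C_1)$ & $g(C_2)$\\
\hline\hline
$2$ & $\mathfrak A_4$ & $(123)$ & $(12)(34)$ & $5$ & $7$\\
$3$ & $\mathfrak S_3$ & $(12)$ & $(123)$ & $4$ & $7$
\end{tabular}
\end{center}

By the Riemann existence theorem there are $G$-curves $C_1,C_2$ with generating vectors
$$V_1=\big(\tau,\ \tau^{-1},\ z\nu,\ (z\nu)^{-1}\big),\qquad V_2=\big(z\tau,\ \nu;\ [\tau,\nu]^{-1}\big).$$
Up to the order of the branch points, $T_1=T(0;2,2,3,3)$ and $T_2=T(1;p)$. The genera are those of the table.

Let $N$ be the normal Sylow $p$-subgroup of $H$. The elements with fixed points on $C_2$ are those of $N$, while $N$ acts freely on $C_1$. So $S:=(C_1\times C_2)/G$ is isogenous to a product, with $p_g=q=1$ and $K^2=8$. Surfaces of this kind were classified by Carnovale and Polizzi \cite{CP09}.
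\end{ex}

\begin{theorem}\label{examples}
The surfaces of Example \ref{two-families} have $H_1(S,\ZZ)\cong\ZZ^2$ and $\Aut_\ZZ(S)=\langle\s_z\rangle\cong\ZZ/p$.
\end{theorem}

\begin{proof}
We first show that $\s_z$ is numerically trivial. Let $\rho$ be the irreducible representation of $H$ of dimension $d>1$, so that $d=3$ for $p=2$ and $d=2$ for $p=3$. By \eqref{CW}, the nontrivial irreducible representations in $H^1(C_2,\CC)$ are the $\chi\otimes\rho$, with $\chi$ a character of $\langle z\rangle$.

Suppose that $\chi\neq1$. The fixed space of $\tau$ in $\chi\otimes\rho$ has dimension $1$, and that of $z\nu$ has dimension $d-1$. So the multiplicity of $\chi\otimes\rho$ in $H^1(C_1,\CC)$ is $-2d+2(d-1)+2=0$. Hence $\s_z$ is trivial on $H^2(S,\CC)$. It is also trivial on $H^1(S,\CC)=H^1(C_2,\CC)^G$, so it is numerically trivial.

Next, let $\lambda$ be a character of $\Pi$, given by $(E,\psi_1,\psi_2)$ as in Lemma \ref{characters}(ii). We claim that $E$ splits. Since $p$ is prime to the order of $H^{ab}$, the K\"unneth formula gives $H^2(G,\CC^*)=H^2(H,\CC^*)$. This group is zero for $H=\mathfrak S_3$. For $H=\mathfrak A_4$ it has order $2$, and the nonzero class is the pull back of $\GL_2(\CC)$ under the tetrahedral embedding $\mathfrak A_4<\PGL_2(\CC)$. If $E$ were this extension, then $\psi_2(c_1)$ would give a nonscalar involution in $\GL_2(\CC)$. Such a matrix has determinant $-1$, whereas $c_1$ is a commutator in $T_2$. This proves the claim.

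It follows that $\lambda(t_1,t_2)=\lambda_1(t_1)\lambda_2(t_2)$ for characters $\lambda_i$ of $T_i$. Both $T_1^{ab}$ and $G^{ab}$ have order $6$, so $\lambda_1$ factors through $G$. Therefore $\lambda$ factors through the surjection $\Pi\ra T_2$. As $\lambda$ was arbitrary, $H_1(S,\ZZ)\cong T_2^{ab}\cong\ZZ^2$.

Thus $H^*(S,\ZZ)$ is torsion free, and $\s_z\in\Aut_\ZZ(S)$. Since $\s_z$ has order $p$ and $|\Aut_\ZZ(S)|\leq3$, it generates this group.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Surfaces isogenous to a product with $q=p_g=0$}

For regular surfaces, a central extension obstructs cohomological triviality even when the maps $\varphi_i$ do not lift. The existence of the line bundles $L_i$ below is standard (see \cite{Dol99}), and the idea of descending products of non-linearizable line bundles appears, for instance, in \cite{GS13}.

\begin{lemma}\label{schur}
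Let $S=(C_1\times C_2)/G$ be isogenous to a product of unmixed type with $q(S)=0$, and let $z$ be central in $G$. Suppose that the character $\chi:=\langle z,\cdot\,\rangle_E$ is nontrivial for some central extension $E$ of $G$ by $\CC^*$. Then $\s_z$ acts nontrivially on $H^2(S,\ZZ)$.
\end{lemma}

\begin{proof}
By Tsen's theorem, $H^2(G,\CC(C_1)^*)=0$. So the cocycle of $E$ becomes a coboundary in $\CC(C_1)^*$. This means that $E$ acts semilinearly on a one-dimensional vector space over $\CC(C_1)$, with $\CC^*$ acting by scalars. The translates of a nonzero vector are finite in number up to constants, and they generate an $E$-linearized invertible sheaf $L_1$ on $C_1$, on which $\CC^*$ acts with weight $1$. In the same way we obtain $L_2$ on $C_2$, with weight $-1$.

The diagonal action of $E$ on $L_1\boxtimes L_2$ factors through $G$, so this sheaf descends to a line bundle $L$ on $S$. If $\tilde z\in E$ lifts $z$, then $(\tilde z,1)$ is an automorphism of $L_1\boxtimes L_2$ covering $(z,1)$. It conjugates the action of $g\in G$ into $\chi(g)$ times this action. Hence $\s_z^*L\otimes L^{-1}$ is the descent of $\hol_{C_1\times C_2}$ with the linearization $\chi^{\pm1}$, and is a nontrivial line bundle. Since $q(S)=0$, the group $\Pic(S)$ injects into $H^2(S,\ZZ)$.
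\end{proof}

\begin{theorem}\label{fake}
If $S$ is isogenous to a product of unmixed type and $q(S)=p_g(S)=0$, then $\Aut_\ZZ(S)$ is trivial.
\end{theorem}

\begin{proof}
As observed in \cite{CF26}, every $\s\in\Aut_\ZZ(S)$ has the form $\s_z$ with $z$ central in $G$. Indeed, $\s$ is trivial on $\Pic(S)$, and the reduction of a multiple fibre of $S\ra C_i/G$ does not move in its linear system. So $\s$ preserves each multiple fibre. Each fibration has at least three of them, so $\s$ acts trivially on both bases. It is then induced by an element of $G\times G$ normalizing the diagonal.

Let $z\neq1$ be central in $G$. Lemma \ref{schur} applies whenever $z$ has nontrivial image under a surjection of $G$ onto $(\ZZ/p)^2$ or onto the dihedral group $D_4$ of order $8$. In the first case we pull back the Heisenberg extension. In the second we use the projective representation of $D_4$ given by the reflections $R_1,R_2$ above, in which the central involution is represented by $J$, and $J$ anticommutes with $R_1$.

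By \cite{BCG08}, $G$ is one of the following groups, which we present as in \cite{CF26}.
\begin{itemize}
\item $\mathfrak A_5$ or $\mathfrak S_4$. The centre is trivial.

\item $(\ZZ/2)^3$, $(\ZZ/2)^4$, $(\ZZ/3)^2$, $(\ZZ/5)^2$ or $\mathfrak S_4\times\ZZ/2$. Every nontrivial central element survives in a quotient $(\ZZ/p)^2$.

\item $D_4\times\ZZ/2$. The central involution of $D_4$ survives in the quotient $D_4$, and the other two central involutions survive in a quotient $(\ZZ/2)^2$.

\item $G(16)=\langle x,y,w\mid x^4,y^2,w^2,[x,y],[y,w],[w,x]y\rangle$, with centre $\langle x^2,y\rangle$. The quotients by $\langle x^2\rangle$ and by $\langle x^2y\rangle$ are both isomorphic to $D_4$, and every central involution survives in one of them.

\item $G(32)$, generated by involutions $x_1,\dots,x_5$ which commute, except that $[x_1,x_2]=x_4$ and $[x_1,x_3]=x_5$. The centre is $\langle x_4,x_5\rangle$. The quotients by $\langle x_2,x_4\rangle$ and by $\langle x_3,x_5\rangle$ are both isomorphic to $D_4$, and every central involution survives in one of them.
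\end{itemize}
In all cases $\s_z\notin\Aut_\ZZ(S)$.
\end{proof}

\begin{remark}\label{correction}
For $G=D_4\times\ZZ/2$, with $D_4=\langle r,s\mid r^4,s^2,(sr)^2\rangle$, it is stated in \cite{CF26} that the element $(r^2,0)$ is cohomologically trivial. By the computation given there it is trivial on $H_1(S,\ZZ)$, but by Lemma \ref{schur} it moves a class in $H^2(S,\ZZ)$.

The discrepancy comes from the isomorphism $s^*\sL\cong\sL$ used in that proof, where $\sL$ is a line bundle on $S''=(C_1\times C_2)/(\langle r\rangle\times\ZZ/2)$. The pull backs of $\sL$ and $s^*\sL$ to $C_1\times C_2$ are indeed isomorphic, by means of a coordinate on the line $C_1/(\ZZ/2)$. However, $r$ multiplies this coordinate by $\pm\sqrt{-1}$, so the isomorphism does not descend to $S''$.
\end{remark}

We end with the problem which Theorem \ref{q2} suggests in higher dimension.

\begin{question}
Let $X$ be a smooth projective variety of general type whose Albanese morphism is finite. Does $\Aut(X)$ act faithfully on $H^*(X,\ZZ)$?
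\end{question}

\end{document}
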